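\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Y}{\mathbf{Y}}

\begin{document}

\title[Stability of the Prandtl suction profile]{A short proof of the asymptotic stability of the Prandtl suction profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wang recently showed that the suction profile of the steady Prandtl equations is stable globally in $x$, and that small localized perturbations decay at any prescribed algebraic rate. We give a short proof of their stability theorem and of both decay theorems. It rests on two exact identities. The flux $u_y+a(u-1)$ solves a linear parabolic equation with a Neumann condition at the wall, and a weighted relative entropy has pointwise nonnegative dissipation. No Hardy inequality, induction or bootstrap is needed. The smallness assumptions are also removed: the proof applies whenever $u_0+u_0'/a$ lies between two positive constants.
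\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Drawing fluid through a porous wall is a classical way to keep a boundary layer thin and attached \cite{SG}. For a uniform outer flow and a constant suction speed $a>0$, the layer is described in the quadrant $x,y>0$ by
\begin{equation}\label{prandtl}
\begin{cases}
uu_x+vu_y-u_{yy}=0,\qquad u_x+v_y=0,\\
u(0,y)=u_0(y),\quad u|_{y=0}=0,\quad v|_{y=0}=-a,\quad \lim\limits_{y\to\infty}u=1.
\end{cases}
\end{equation}
In the von Mises coordinates $X=x$, $\xi=\int_0^y u(x,s)\,ds$, one has $\partial_y=u\partial_\xi$ and $\partial_x=\partial_X-(v+a)\partial_\xi$. The system becomes the conservation law
\begin{equation}\label{pme}
u_X=(uu_\xi+au)_\xi .
\end{equation}
We work with the solution given by the following classical result; see \cite[Theorem 2.1.1]{OS}, quoted also in \cite[Theorem 1.1]{LW}.

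\begin{thm}[Oleinik]\label{oleinik}
Let $u_0\in C^{2,\alpha}([0,\infty))$, $0<\alpha<1$, satisfy
\begin{equation}\label{data}
\begin{gathered}
u_0(0)=0,\qquad u_0'(0)>0,\qquad u_0>0\ \text{ for } y>0,\qquad u_0(\infty)=1,\\
u_0''+au_0'=O(y^2)\quad\text{as } y\to0.
\end{gathered}
\end{equation}
Then \eqref{prandtl} has a unique global classical solution with the following properties. The function $u$ is continuous on the closed quadrant and positive for $y>0$. On each strip $0<x\le L$, the functions $u,u_y,u_{yy}$ are bounded, the functions $u_x,v,v_y$ are bounded for bounded $y$, and $u_y$ has a positive lower bound near $y=0$.
\end{thm}

\subsection{Related works}
Without suction, Serrin \cite{Serrin} proved that solutions converge downstream to the Blasius profile. Rates were obtained by Iyer \cite{Iyer} with energy estimates and by Wang--Zhang \cite{WZ} with barriers. Jia--Lei--Yuan \cite{JLY} reached the optimal rate $(1+x)^{-1}$; see also Gao--Zhao \cite{GZ}.

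The development of a layer under uniform suction was computed by Iglisch \cite{Iglisch}. The stability and decay theorems considered here are due, for small perturbations, to Li--Wang \cite{LW}, whose proof is the only one we know. They compare two von Mises maps in detail, absorb the singular wall terms with a sharp Hardy inequality, and obtain decay by two inductions on the weight. Their return to physical coordinates uses a nonlinear bootstrap for the differentiated equation and an $L^4$ estimate. For the inviscid limit under strong suction, see \cite{MWWWW}.

\subsection{Formulation and main results}
The suction profile is the solution
\[
\bar u(y)=1-e^{-ay},\qquad \bar v=-a.
\]
We write $U(\xi)$ for this profile in its own von Mises coordinate, so that $U(\int_0^y\bar u)=\bar u(y)$. As in \cite{Iyer,LW}, fix $\epsilon>0$ and set
\[
\epsilon\phi=u^2(X,\xi)-U^2(\xi),\qquad \epsilon\rho=u(X,\xi)-U(\xi),\qquad \phi_0=\phi(0,\cdot).
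\]
For a fixed $\lambda\in[1,\frac32)$, the norms of \cite{LW} are
\begin{align*}
\|\phi\|_{\Y_0}^2&=\sup_{X\ge0}\int\frac{\phi^2}{u^{2\lambda}}+\iint\frac{\phi_\xi^2}{u^{2\lambda-1}},
&\|\phi\|_{\Y_1}^2&=\sup_{X\ge0}\int\phi_\xi^2+\iint\frac{\phi_X^2}{u},
\end{align*}
and, for the data,
\[
\|\phi_0\|_{\Y_{0,0}}^2=\int\frac{\phi_0^2}{u_0^{2\lambda}},\qquad
\|\phi_0\|_{\Y_{1,0}}^2=\int|\phi_0'|^2,\qquad
\|\phi_0\|_{\Y_{2,0}}^2=\int\frac{\phi_X(0,\xi)^2}{u_0}.
\]
Here $\epsilon\phi_X(0,\cdot)$ means $2(u_0''+au_0')$, written as a function of $\xi$. The sum of the last three squared norms is $\|\phi_0\|_{\Y_{\rm in}}^2$.

Li and Wang assume, for a sufficiently small $\epsilon$, that
\begin{equation}\label{small}
\|u_0-\bar u\|_{L^1_y}+\|u_0-\bar u\|_{H^1_y}+\|\partial_y(u_0-\bar u)\|_{L^\infty_y}\le\frac{a}{(1+a)^2}\,\epsilon .
\end{equation}
We only need that, for some $\kappa\ge1$,
\begin{equation}\label{hyp}
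\kappa^{-1}\le u_0(y)+\frac{u_0'(y)}{a}\le\kappa\qquad\text{for all } y\ge0.
\end{equation}
\emph{For every $a>0$ and $\epsilon\le\frac12$, condition \eqref{small} implies \eqref{hyp} with $\kappa=2$.} Indeed, $\bar u+\bar u'/a=1$ and $\|\cdot\|_{L^\infty}\le\|\cdot\|_{H^1}$, so \eqref{small} gives
\[
\Big|u_0+\frac{u_0'}a-1\Big|\le\Big(1+\frac1a\Big)\frac{a\epsilon}{(1+a)^2}\le\epsilon .
\]

The main theorem is the global stability estimate.

\begin{thm}\label{main1}
Let $a>0$, and assume \eqref{data} and \eqref{hyp}. Then
\begin{align}
\|\phi\|_{\Y_0}&\le C_\kappa(3-2\lambda)^{-1/2}\|\phi_0\|_{\Y_{0,0}},\label{Y0}\\
\|\phi\|_{\Y_1}&\le C_\kappa\big(a\|\phi_0\|_{\Y_{0,0}}+\|\phi_0\|_{\Y_{1,0}}\big),\label{Y1}
\end{align}
where $C_\kappa$ depends only on $\kappa$. Under \eqref{small} with $\epsilon\le\frac12$, it is an absolute constant.
\end{thm}

\begin{remark}
This contains \cite[Theorem 1.2]{LW}. The implicit constant there depends on the fixed exponent $\lambda$ as well; see the proof of \cite[Lemma 2.7]{LW}.
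\end{remark}

\begin{remark}
Every nondecreasing $u_0$ as in Theorem \ref{oleinik} satisfies \eqref{hyp} for some $\kappa$, since $u_0+u_0'/a$ is then continuous, positive, and tends to $1$.
\end{remark}

The second theorem gives decay in von Mises coordinates.

\begin{thm}\label{main2}
Assume \eqref{data} and \eqref{hyp}, and let $m$ be a positive integer. Then, for all $X\ge0$,
\[
\sup_{\xi\ge0}|u(X,\xi)-U(\xi)|\le\epsilon\,C_{m,a,\kappa}\Big(\|(1+\xi)^{m/2}\phi_0\|_{\Y_{0,0}}+\|\phi_0\|_{\Y_{1,0}}\Big)(1+X)^{-m/2}.
\]
\end{thm}

The third gives decay in physical coordinates.

\begin{thm}\label{main3}
Assume \eqref{data} and \eqref{hyp}, and let $m$ be a positive integer. Then, for all $x,y>0$,
\begin{multline*}
\frac{|u(x,y)-\bar u(y)|}{\bar u(y)}+|u_y(x,y)-\bar u'(y)|\\
\le\epsilon\,C_{m,a,\kappa}\Big(\|(1+\xi)^{m/2}\phi_0\|_{\Y_{0,0}}+\|\phi_0\|_{\Y_{\rm in}}\Big)(1+x)^{-m/2}.
\end{multline*}
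\end{thm}

\begin{remark}
With $\kappa=2$, these two theorems contain \cite[Theorems 1.5 and 1.7]{LW}, because $\bar u\le1$. The additional smallness of the weighted norm required in \cite[Theorem 1.7]{LW} is not needed, and the shear converges too. Conditions on $u_0$ that make the right-hand sides finite are given in Lemma \ref{finite}.
\end{remark}

\subsection{Main idea}
We keep the conservative form \eqref{pme} and never separate a linear part from a nonlinear error.

1. The flux $F=u_y+a(u-1)$ vanishes on the suction profile. It solves the same linear parabolic equation as $u$, and $F_y=0$ at the wall. Hence its $L^\infty$ and $L^2_\xi$ norms do not increase. The maximum principle gives $u\sim U$, and the $L^2$ estimate gives the $\Y_1$ bound. Deriving an equation for the flux is a standard device for viscous conservation laws. Also $F=\bar u'\,\partial_y\big((u-\bar u)/\bar u'\big)$, so $F$ is a version of the good unknown of the unsteady theory \cite{AWXY,MW}.

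2. For the $\Y_0$ bound we divide the relative entropy $\int_U^u(s^2-U^2)\,ds$, in the sense of \cite{Dafermos}, by $h=U^{2\lambda-1}$. Singular weights of this kind come from \cite{Iyer,LW}. The weight $h$ is concave, and after the classical ground-state substitution $\phi=hz$ the dissipation is a sum of three nonnegative terms, whatever the size of $\phi$.

3. Suction carries the perturbation towards the wall, so a weight in $\xi$ can be exchanged for decay in $X$. This principle goes back to Kawashima--Matsumura \cite{KM} and is used in \cite{LW}. We apply it in one step with a moving weight. Decay in physical coordinates then follows by solving the ordinary differential equation $(\partial_y+a)(u-\bar u)=F$.

\subsection{Notations}
The symbols $\int$ and $\iint$ denote integration over $\xi>0$ and over $X,\xi>0$. We write $\|\cdot\|_p$ for the norm of $L^p_\xi(0,\infty)$. Constants in $\lesssim$ and $\sim$ depend only on $\kappa$, and in Section \ref{sec:decay} also on $m$. A function attached to the solution keeps its name in both coordinate systems.

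\section{Global Stability}\label{sec:stab}

It suffices to treat $\epsilon=a=1$. The parameter $\epsilon$ does not occur in \eqref{hyp} and cancels from all the conclusions. To remove $a$, use the variables $a^2x$, $ay$ and the unknowns $u$, $v/a$. This preserves \eqref{hyp} and replaces $(X,\xi)$ by $(a^2X,a\xi)$. It multiplies the $\Y_0$ and $\Y_{0,0}$ norms by $a^{1/2}$, the $\Y_1$ and $\Y_{1,0}$ norms by $a^{-1/2}$, and the $\Y_{2,0}$ norm by $a^{-3/2}$. This produces exactly the factor $a$ in \eqref{Y1}, and in the decay theorems it only affects $C_{m,a,\kappa}$.

From now on $\epsilon=a=1$, and \eqref{data} and \eqref{hyp} are in force.

\subsection{Useful estimates}
The identity $\bar u'=1-\bar u$ reads
\begin{equation}\label{U}
UU'=1-U,\qquad U(0)=0,\qquad 0<U<1\ \text{ for }\xi>0.
\end{equation}
Thus $U^2$ is increasing and concave, and so
\begin{equation}\label{Ulow}
U(\xi)\ge U(1)\min\{1,\sqrt\xi\}.
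\end{equation}
By \eqref{U}, the flux can be written as
\begin{equation}\label{F}
F:=u_y+u-1=uu_\xi+u-1=\tfrac12\phi_\xi+\rho .
\end{equation}
Equation \eqref{pme} says that $u_X=F_\xi$. Since $F_X=(uu_X)_\xi+u_X$, we have
\begin{equation}\label{Feq}
u_X=F_\xi,\qquad F_X=(uF_\xi)_\xi+F_\xi .
\end{equation}
The Prandtl equation gives $uF_\xi=u_{yy}+u_y=uu_x+(v+1)u_y$. By Theorem \ref{oleinik}, on each strip $0<X\le L$,
\begin{equation}\label{wall}
uF_\xi\ \text{ is bounded, and }\ uF_\xi\to0\ \text{ as }\xi\to0 .
\end{equation}
Moreover, $u$ is smooth for $X,\xi>0$, $F$ is continuous on the closed quadrant, and $F\to0$ as $\xi\to\infty$, uniformly for $X\le L$. These routine facts are checked in Lemma \ref{reg}.

\begin{lem}\label{max}
For $0\le X_1<X_2$,
\begin{equation}\label{mp}
\inf F(X_1,\cdot)\le F(X_2,\xi)\le\sup F(X_1,\cdot).
\end{equation}
Furthermore, in the whole quadrant,
\begin{equation}\label{comp}
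\kappa^{-1}\le 1+F\le\kappa,\qquad \kappa^{-1}U\le u\le\kappa U .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Feq}, the operator $\mathcal L=\partial_X-u\partial_\xi^2-(1+u_\xi)\partial_\xi$ annihilates both $u$ and $F$. For $\eta>0$ consider $G=\pm F+\eta(u-X)$ on $[X_1,X_2]\times[0,R]$. Since $\mathcal LG=-\eta<0$, its maximum is attained on the parabolic boundary. It is not attained at a wall point with $X>X_1$, because there $uG_\xi=\pm uF_\xi+\eta u_y>0$ for small $\xi>0$, by \eqref{wall} and Theorem \ref{oleinik}. So it is attained on $X=X_1$ or on $\xi=R$. Let $\eta\to0$ and then $R\to\infty$. As $F$ vanishes uniformly at infinity, we obtain \eqref{mp}.

The first bound in \eqref{comp} follows from \eqref{mp} and \eqref{hyp}. For the second, \eqref{U} and \eqref{F} give, for any constant $c$,
\[
\tfrac12(u^2-c^2U^2)_\xi=(1+F-c)-(u-cU)+c(1-c)(1-U).
\]
If $c=\kappa$, all three terms are nonpositive wherever $u>cU$. So $u^2-\kappa^2U^2$ vanishes at $\xi=0$ and is nonincreasing wherever it is positive. Hence it is never positive. If $c=\kappa^{-1}$, all three terms are nonnegative wherever $u<cU$, and the lower bound follows in the same way.
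\end{proof}

To justify integration up to $\xi=\infty$, we use the factor
\[
\omega=e^{-\sigma(\xi+3\kappa X)},\qquad 0<\sigma\le1,
\]
which increases to $1$ as $\sigma\downarrow0$.

\begin{lem}\label{L2}
For $0\le X_1<X_2$,
\begin{equation}\label{energy}
\|F(X_2)\|_2^2+\int_{X_1}^{X_2}\!\!\int uF_\xi^2\le\|F(X_1)\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $J=F^2+2uFF_\xi$. By \eqref{Feq}, $(F^2)_X+2uF_\xi^2=J_\xi$. Since $u\le\kappa$, we have $J\le3\kappa F^2+uF_\xi^2$, and therefore
\[
(\omega F^2)_X+2\omega uF_\xi^2=(\omega J)_\xi+\sigma\omega(J-3\kappa F^2)\le(\omega J)_\xi+\omega uF_\xi^2 .
\]
By \eqref{wall}, $J$ is bounded and tends to $F(X,0)^2\ge0$ at the wall. Integrate over $(X_1,X_2)\times(0,\infty)$, drop the nonpositive wall term, and let $\sigma\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
For $k\in[1,2)$ define
\[
h=U^k,\qquad \theta=\frac uU,\qquad H=U\rho^2+\frac{\rho^3}3=\frac{\rho^2(u+2U)}3,\qquad E=\frac Hh,\qquad B=\frac{\phi^2}{4h}.
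\]
Since $\phi=(u+U)\rho$ and $U\le1$, the bounds \eqref{comp} give
\begin{equation}\label{size}
E\sim\frac{\phi^2}{u^{k+1}},\qquad E\ge\frac23\rho^2,\qquad B=\frac{3(u+U)^2}{4(u+2U)}\,E\le2\kappa E .
\end{equation}

\begin{lem}\label{identity}
For $X,\xi>0$,
\begin{equation}\label{ent}
E_X-E_\xi-B_{\xi\xi}+D=0,\qquad\text{where}\quad D\ge\frac{2-k}{8k}\,\frac{\phi_\xi^2}{U^k}.
\end{equation}
\end{lem}

\begin{proof}
Write $\phi=hz$. We have $H_X=\phi\rho_X$ and $H_\xi=\phi\rho_\xi+U'\rho^2$. By \eqref{F} and \eqref{Feq}, $\rho_X-\rho_\xi=\frac12\phi_{\xi\xi}$. As $h'/h=kU'/U$, it follows that
\[
E_X-E_\xi=\frac12z\phi_{\xi\xi}-\frac{U'\rho^2}{h}\Big(1-\frac k3(2+\theta)\Big).
\]
Since $B=\frac14hz^2$, the product rule gives
\[
\frac12z\phi_{\xi\xi}=B_{\xi\xi}-\frac12hz_\xi^2+\frac14h''z^2 .
\]
By \eqref{U}, $h'=kU^{k-2}(1-U)$, and one more differentiation yields
\[
-h''=\frac{2-k}{k}\,\frac{(h')^2}{h}+\frac{khU'}{U^2}.
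\]
Combine these three formulas and use $hz^2/U^2=(1+\theta)^2\rho^2/h$. The result is the identity in \eqref{ent}, with
\[
D=\frac{(hz_\xi)^2}{2h}+\frac{2-k}{4k}\,\frac{(h'z)^2}{h}
+\frac{U'\rho^2}{h}\Big(1+\frac k4(1+\theta)^2-\frac k3(2+\theta)\Big).
\]
The last bracket equals $1-\frac{5k}{12}+\frac k6\theta+\frac k4\theta^2$, which is positive. The lower bound for $D$ now follows from $\frac{2-k}{4k}\le\frac12$ and $(hz_\xi)^2+(h'z)^2\ge\frac12\phi_\xi^2$.
\end{proof}

Only the case $m=0$ of the next lemma, in which $P\equiv1$, is needed for Theorem \ref{main1}.

\begin{lem}\label{weighted}
Let $m\ge0$ be an integer and $P=(1+8\kappa m+\xi+X/2)^m$. For every $L>0$,
\begin{equation}\label{went}
\int PE\Big|_{X=L}+\int_0^L\!\!\int\Big(PD+\frac14P_\xi E\Big)\le\int PE\Big|_{X=0}.
\end{equation}
\end{lem}

\begin{proof}
We have $P_X=\frac12P_\xi$ and $0\le8\kappa P_{\xi\xi}\le P_\xi$. Set $W=\omega P$. Using $0\le B\le2\kappa E$, we find
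\[
(W_X-W_\xi)E+W_{\xi\xi}B
\le\omega E\Big(-\frac12P_\xi+2\kappa P_{\xi\xi}+\sigma(1-3\kappa+2\kappa\sigma)P\Big)
\le-\frac14\omega P_\xi E .
\]
Multiplying \eqref{ent} by $W$ therefore gives
\begin{equation}\label{local}
(WE)_X+\omega\Big(PD+\frac14P_\xi E\Big)\le\big(WE+WB_\xi-W_\xi B\big)_\xi .
\end{equation}
By \eqref{F} and \eqref{comp}, $|\phi|\lesssim U^2$ and $|\phi_\xi|\lesssim1$. Also $0\le h'/h\le2U^{-2}$. Hence
\[
E+B+|B_\xi|\lesssim U^{2-k}.
\]
Since $k<2$, the expression differentiated on the right of \eqref{local} vanishes at $\xi=0$. It vanishes at infinity because of $\omega$. Integrate \eqref{local} over $(0,L)\times(0,\infty)$ and let $\sigma\downarrow0$, using monotone convergence.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
Take $k=2\lambda-1$ and $m=0$ in \eqref{went}. By \eqref{size} and \eqref{ent},
\[
\sup_{X\ge0}\int\Big(\rho^2+\frac{\phi^2}{u^{2\lambda}}\Big)+(3-2\lambda)\iint\frac{\phi_\xi^2}{u^{2\lambda-1}}\lesssim\|\phi_0\|_{\Y_{0,0}}^2 .
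\]
This proves \eqref{Y0}. By \eqref{F}, it also gives
\begin{equation}\label{F0}
\|F(0)\|_2\lesssim\|\phi_0\|_{\Y_{0,0}}+\|\phi_0\|_{\Y_{1,0}}.
\end{equation}
Finally, $\phi_\xi=2(F-\rho)$ and $\phi_X^2/u=4uF_\xi^2$. Lemma \ref{L2} then shows that
\[
\|\phi\|_{\Y_1}\lesssim\|F(0)\|_2+\sup_{X\ge0}\|\rho(X)\|_2\lesssim\|\phi_0\|_{\Y_{0,0}}+\|\phi_0\|_{\Y_{1,0}},
\]
which is \eqref{Y1}.
\end{proof}

\section{Decay Estimates}\label{sec:decay}

Fix an integer $m\ge1$ and put
\[
M=\|(1+\xi)^{m/2}\phi_0\|_{\Y_{0,0}}+\|\phi_0\|_{\Y_{1,0}}.
\]
We may assume that $M$ is finite.

\subsection{Decay in von Mises coordinates}

\begin{lem}\label{decay2}
For all $X\ge0$,
\[
\|\rho(X)\|_2+\|F(X)\|_2\lesssim M(1+X)^{-m/2}.
\]
\end{lem}

\begin{proof}
Apply \eqref{went} with $k=1$. Its right-hand side is $\lesssim M^2$, because $u_0^{-2}\le\kappa u_0^{-2\lambda}$. We have $P\gtrsim(1+X)^m$ and $P_\xi\gtrsim(1+X)^{m-1}$. Also $\rho^2\lesssim E$ and $F^2\lesssim\phi_\xi^2+\rho^2\lesssim D+E$. Therefore
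\[
\sup_{X\ge0}\,(1+X)^m\|\rho(X)\|_2^2+\int_0^\infty(1+s)^{m-1}\|F(s)\|_2^2\,ds\lesssim M^2 .
\]
Since $\|F(s)\|_2$ is nonincreasing by Lemma \ref{L2}, this and \eqref{F0} give
\[
(1+X)^m\|F(X)\|_2^2\le\|F(0)\|_2^2+m\int_0^X(1+s)^{m-1}\|F(s)\|_2^2\,ds\lesssim M^2 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
Since $\phi(X,0)=0$, we have $|\phi|\le\min\{1,\sqrt\xi\}\|\phi\|_{H^1_\xi}$. By \eqref{Ulow} and \eqref{F},
\[
|u-U|\le\frac{|\phi|}{U}\lesssim\|\phi\|_{H^1_\xi}\lesssim\|\rho\|_2+\|F\|_2 .
\]
Now apply Lemma \ref{decay2}.
\end{proof}

\subsection{Decay in physical coordinates}

\begin{lem}\label{decayinf}
For all $X\ge0$,
\[
\|F(X)\|_\infty\lesssim\big(M+\|\phi_0\|_{\Y_{2,0}}\big)(1+X)^{-m/2}.
\]
\end{lem}

\begin{proof}
On an interval $I\subset[0,\infty)$ of length one, $\sup_I|F|\le\int_I|F|+\int_I|F_\xi|$. By \eqref{Ulow} and \eqref{comp}, $\int_Iu^{-1}\lesssim1$. The Cauchy--Schwarz inequality thus gives, for every $X\ge0$,
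\begin{equation}\label{sob}
\|F\|_\infty^2\lesssim\int\big(F^2+uF_\xi^2\big).
\end{equation}
By \eqref{mp}, $\|F(X)\|_\infty$ is nonincreasing. At $X=0$ we have $2uF_\xi=2(u_0''+u_0')=\phi_X(0,\cdot)$. So for $X\le1$, \eqref{sob} and \eqref{F0} give
\[
\|F(X)\|_\infty^2\le\|F(0)\|_\infty^2\lesssim M^2+\|\phi_0\|_{\Y_{2,0}}^2 .
\]
For $X\ge1$, we use \eqref{sob}, \eqref{energy} and Lemma \ref{decay2} to get
\[
\|F(X)\|_\infty^2\le\int_{X-1}^X\|F(s)\|_\infty^2\,ds\lesssim\|F(X-1)\|_2^2\lesssim M^2X^{-m}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main3}}]
In physical coordinates, $d=u(x,y)-\bar u(y)$ satisfies $d_y+d=F$ and $d(x,0)=0$. The supremum of $|F|$ at fixed $x$ is the same in both coordinate systems. Hence
\[
|d(x,y)|=\Big|\int_0^ye^{s-y}F(x,s)\,ds\Big|\le\bar u(y)\,\|F(x)\|_\infty,
\qquad |d_y|=|F-d|\le2\|F(x)\|_\infty .
\]
The theorem follows from Lemma \ref{decayinf}.
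\end{proof}

\appendix
\section{Regularity and initial norms}

We keep $\epsilon=a=1$. The first lemma uses only Theorem \ref{oleinik} and interior parabolic regularity.

\begin{lem}\label{reg}
The function $u(X,\xi)$ is smooth for $X,\xi>0$. The flux $F$ is continuous on the closed quadrant and tends to $0$ as $\xi\to\infty$, uniformly for $0\le X\le L$.
\end{lem}

\begin{proof}
In the open quadrant, $w=u^2$ is a positive classical solution of $w_X=\sqrt w\,w_{\xi\xi}+w_\xi$. It is smooth by interior Schauder theory \cite[Chapter 3]{Friedman}.

Fix $t>0$. Since $u_X=F_\xi$ and $F$ is bounded for $X\le L$, the averages $t^{-1}\int_\xi^{\xi+t}u(X,s)\,ds$ are Lipschitz in $X\in[0,L]$, uniformly in $\xi$. Their convergence to $1$ as $\xi\to\infty$ is therefore uniform in $X$. They differ from $u$ by $O(\sqrt t)$, because $(u^2)_\xi=2u_y$ is bounded. As $t$ is arbitrary, $u\to1$ uniformly.

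Since $u_{yy}$ is bounded, the quotients $(u(x,y+t)-u(x,y))/t$ converge to $u_y$ uniformly on the strip as $t\to0$. Each quotient is continuous up to the boundary and tends to $0$ uniformly as $\xi\to\infty$. The same is then true of $u_y$, and hence of $F$.
\end{proof}

The second lemma is not used in the proofs of the theorems.

\begin{lem}\label{finite}
Assume \eqref{data} and \eqref{hyp}, and let $m\ge0$. If $(1+y)^{m/2}(u_0-\bar u)\in L^2_y$, then $\|(1+\xi)^{m/2}\phi_0\|_{\Y_{0,0}}$ is finite. If $u_0-\bar u\in H^j_y$ with $j=1$ or $2$, then $\|\phi_0\|_{\Y_{j,0}}$ is finite.
\end{lem}

\begin{proof}
By \eqref{comp}, $\phi_0/u_0^\lambda$ is bounded. For $\xi\ge1$ its modulus is $\lesssim|u_0-1|+(1-U)$, and $1-U\le e^{-\xi}$. The first claim follows because $\xi\le\kappa y$ and $d\xi=u_0\,dy\le\kappa\,dy$. For the second, use $\phi_0'=2u_0'-2(1-U)$ and $\|\phi_0\|_{\Y_{2,0}}=2\|u_0''+u_0'\|_{L^2_y}$, where the primes on $u_0$ denote $y$-derivatives.
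\end{proof}

\begin{thebibliography}{99}

\bibitem{AWXY} R. Alexandre, Y.-G. Wang, C.-J. Xu and T. Yang, \emph{Well-posedness of the Prandtl equation in Sobolev spaces}, J. Amer. Math. Soc. \textbf{28} (2015), 745--784.

\bibitem{Dafermos} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Ration. Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{Friedman} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{GZ} C. Gao and C. Zhao, \emph{Sharp asymptotic behavior of the steady pressure-free Prandtl system}, arXiv:2504.11870.

\bibitem{Iglisch} R. Iglisch, \emph{Exact calculation of laminar boundary layer in longitudinal flow over a flat plate with homogeneous suction}, NACA Technical Memorandum 1205, 1949 (German original, 1944).

\bibitem{Iyer} S. Iyer, \emph{On global-in-$x$ stability of Blasius profiles}, Arch. Ration. Mech. Anal. \textbf{237} (2020), 951--998.

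\bibitem{JLY} H. Jia, Z. Lei and C. Yuan, \emph{Sharp asymptotic stability of Blasius profile in the steady Prandtl equation}, arXiv:2408.13747.

\bibitem{KM} S. Kawashima and A. Matsumura, \emph{Asymptotic stability of traveling wave solutions of systems for one-dimensional gas motion}, Comm. Math. Phys. \textbf{101} (1985), 97--127.

\bibitem{LW} Y. Li and Yong Wang, \emph{Asymptotic stability of steady Prandtl equations with suction}, arXiv:2609.25702.

\bibitem{MW} N. Masmoudi and T. K. Wong, \emph{Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods}, Comm. Pure Appl. Math. \textbf{68} (2015), 1683--1741.

\bibitem{MWWWW} A. L. Mazzucato, D. Wang, W. Wang, Yong Wang and W. Wei, \emph{Validity of steady Prandtl-type expansion in the half-plane with strong suction}, arXiv:2611.38309.

\bibitem{OS} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.

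\bibitem{SG} H. Schlichting and K. Gersten, \emph{Boundary-Layer Theory}, 9th ed., Springer, 2017.

\bibitem{Serrin} J. Serrin, \emph{Asymptotic behaviour of velocity profiles in the Prandtl boundary layer theory}, Proc. Roy. Soc. London Ser. A \textbf{299} (1967), 491--507.

\bibitem{WZ} Yue Wang and Z. Zhang, \emph{Asymptotic behavior of the steady Prandtl equation}, arXiv:2109.02848.

\end{thebibliography}

\end{document}
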